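\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Criteria for uniqueness of distribution]
{Criteria for uniqueness of distribution of a random variable whose
independent copies span a given subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $0<p<2$. We show that the distribution of a random variable whose
independent copies span the Orlicz sequence space $l_M$ in $L_p$ is essentially
unique if and only if $M$ is, up to equivalence, $(p+\eps)$-convex and
$(2-\eps)$-concave for some $\eps>0$. This proves a conjecture of Astashkin,
Sukochev and Zanin. The result extends to a wide class of symmetric spaces, but
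not to all of them. We give a necessary and sufficient condition for uniqueness
in every separable Orlicz function space, and construct such a space in which
the distribution is unique and yet is not that of $1/M^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Independent identically distributed random variables are a basic source of
symmetric subspaces of $L_p=L_p(0,1)$. M.I.~Kadec \cite{Kad} used $q$-stable
variables to embed $l_q$ into $L_p$, $1\le p<q<2$. By the work of J.~Bretagnolle
and D.~Dacunha-Castelle \cite{BD,DC}, independent copies of any nonzero mean zero
$f\in L_p$ are equivalent to the unit vector basis of an Orlicz sequence space
$l_M$. M.~Braverman \cite{Br} studied such sequences in symmetric function
spaces, in particular those which span $l_q$. Direct relations between $M$ and
the distribution of $f$ were found by S.~Astashkin and F.~Sukochev \cite{AS}.

The question whether $M$ determines this distribution was taken up by Astashkin,
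Sukochev and D.~Zanin \cite{ASZ}. They proved that, for $1\le p<2$, independent
copies of a mean zero variable equimeasurable with $1/M^{-1}$ span $l_M$ in $L_p$
exactly when $M$ is $(p+\eps)$-convex and $(2-\eps)$-concave for some $\eps>0$.
In that case no essentially different distribution spans $l_M$. Their theorem
leaves open the possibility that some other $M$ has a unique distribution,
different from that of $1/M^{-1}$. They conjectured that this never happens.

Some results of \cite{ASZ} were later extended to symmetric spaces satisfying
additional conditions \cite{ASZ2}. For that paper we rely on the account in
\cite{A24}, where \cite{ASZ,ASZ2} are described as a partial solution of the
uniqueness problem; see also the survey \cite{Surv}. Astashkin
\cite{A16,A22,A24} showed that conditions of the form $t^{-1/p}\notin X$ govern
the indices of the Orlicz sequence spaces strongly embedded in $X$.

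Here we prove the conjecture and determine how far it extends. Let $X$ be a
symmetric quasi-Banach space on $(0,1)$ and let $E$ be a symmetric sequence space
(the conventions are given in Section~\ref{prelim}). Put
$$
p(X)=\inf\{r>0:\ L_r\subset X\},\qquad
\varphi(n)=\Big\|\sum_{k=1}^ne_k\Big\|_E,\qquad
\m(t)=\varphi(\lceil 1/t\rceil).
$$
If $E=l_M$, then $\m\sim 1/M^{-1}$ on $(0,1]$. Let $\G=\G(X,E)$ be the set of all
symmetrically distributed $f\in X$ whose independent copies are equivalent in $X$
to the unit vector basis of $E$. Membership in $\G$ depends only on the
decreasing rearrangement $f^*$, so we also write $g\in\G$ for any function $g$
with $g^*=f^*$. If $X$ is a separable Banach space, the usual symmetrization
inequalities show that ``symmetrically distributed'' may be replaced by ``mean
zero''.

We write $g\preceq f$ if $g^*(t)\le Cf^*(t/C)$ for some $C\ge1$ and all
$t\in(0,1)$, and $f\approx g$ if $g\preceq f\preceq g$. We say that
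\emph{the distribution is unique} if $\G\ne\emptyset$ and $f\approx g$ for all
$f,g\in\G$. This is a weak requirement: for nonzero functions, $f\approx g$
follows from equivalence of the rearrangements near $0$, and also from
equivalence of the distribution functions near $\infty$.

Our main result concerns the \emph{regular} spaces defined in
Section~\ref{prelim}. They include $L_p$, the Lorentz spaces $L_{p,r}$ with
$r<\infty$, and the Orlicz spaces generated by regularly varying functions.

\begin{thm}\label{main}
Let $X$ be a regular symmetric space with $0<p=p(X)<2$, and let $E$ be a
symmetric sequence space. Consider the following conditions:
\begin{enumerate}[{\rm (i)}]
\item $E=l_M$, where $M$ is $(p+\eps)$-convex and $(2-\eps)$-concave for some
$\eps>0$;
\item $f\in\G$ if and only if $f^*\sim\m$ near $0$;
\item $\m\in\G$;
\item the distribution is unique;
\item $\G$ has a maximal element with respect to $\preceq$.
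\end{enumerate}
Then {\rm (i)$\Rightarrow$(ii)$\Leftrightarrow$(iv)$\Rightarrow$(iii)$\Leftrightarrow$(v)}.
The five conditions are equivalent for every $E$ if and only if
$t^{-1/p}\notin X$. If {\rm (v)} fails, then above every element of $\G$ there is
a continuum of pairwise incomparable elements of $\G$.
\end{thm}

For $X=L_p$, $1\le p<2$, the equivalence of (i)--(iii) is the theorem of
\cite{ASZ}, and (iv)$\Rightarrow$(i) is the conjecture.

\begin{cor}
Let $0<p<2$, $0<r<\infty$, and let $X=L_p$ or $X=L_{p,r}$. The distribution of a
random variable whose independent copies span $l_M$ in $X$ is unique if and only
if $M$ is $(p+\eps)$-convex and $(2-\eps)$-concave for some $\eps>0$. For every
other $M$, there is either no such distribution or a continuum of non-equivalent
ones.
\end{cor}

For Orlicz spaces $L_\Phi$ with the $\Delta_2$-condition we solve the problem
without any regularity assumption. Let $\theta(t)=t^2$ for $t\le1$ and
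$\theta(t)=\Phi(t)$ for $t\ge1$. For $\tau\ge1$, $0<t\le 1$ and
$B\subset[1,\infty)$, set $B^c=[1,\infty)\setminus B$ and
$$
\nu(\tau)=\inf_{0<u\le1}\frac{M(u)}{\theta(u\tau)},\qquad
I_B(t)=\frac1{M(t)}\int_B\theta(t\tau)\nu(\tau)\,\frac{d\tau}{\tau}.
$$

\begin{thm}\label{orlicz}
Let $X=L_\Phi$ and $E=l_M$. The distribution is unique if and only if
\begin{enumerate}[{\rm (a)}]
\item $I_{[1,\infty)}(t)\sim1$ for $0<t\le1$, and
\item $\displaystyle\lim_{R\to\infty}\ \sup_{b\ge1}\ \inf_{0<t\le1}I_{[b,Rb]^c}(t)=0$.
\end{enumerate}
In this case $f\in\G$ if and only if the distribution function of $|f|$ is
equivalent to $\nu$ on $[1,\infty)$.
\end{thm}

One might expect that uniqueness always forces $f^*\sim\m$. This is false, and we
find the exact point of failure among the functions $\Phi$ satisfying
\begin{equation}\label{loggamma}
C^{-1}u^p\log^{-\gamma}(eu)\le\frac{\Phi(ut)}{\Phi(t)}\le Cu^p\log^{\gamma}(eu),
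\qquad u,t\ge1.
\end{equation}

\begin{thm}\label{sharp}
Let $0<p<2$.
\begin{enumerate}[{\rm (1)}]
\item If \eqref{loggamma} holds with $\gamma\le1$, then all conclusions of
Theorem~\ref{main} are valid for $X=L_\Phi$.
\item For every $\gamma>1$ there are Orlicz functions $\Phi$ and $M$ such that
\eqref{loggamma} holds, $t^{-1/p}\notin L_\Phi$, and the distribution spanning
$l_M$ in $L_\Phi$ is unique, but $\m\notin\G$ and $M$ is not $(p+\eps)$-convex for
any $\eps>0$. If $p>1$, then $\Phi$ and $M$ can be taken convex.
\end{enumerate}
\end{thm}

Section~\ref{canonical} treats conditions (i)--(iii). It follows the ideas of the
papers cited above, and we give short proofs in the generality that we need. The
new steps in the proof of Theorem~\ref{main} are Propositions~\ref{enlarge}
and~\ref{key} in Section~\ref{unique}. Theorems~\ref{orlicz} and~\ref{sharp} are
proved in Sections~\ref{orlicz section} and~\ref{sharp section}.

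For a regular space which contains $t^{-1/p}$ and is not an Orlicz space,
Theorem~\ref{main} identifies the only possible unique distribution. We do not
have an explicit criterion for uniqueness in that case.

\section{Preliminaries and auxiliary results}\label{prelim}

\subsection{Symmetric spaces and Orlicz functions}
The letters $C,c$ denote positive constants which may change from line to line,
and $F\sim G$ means $cG\le F\le CG$. The distribution function $n_x(\tau)$ is the
measure of $\{|x|>\tau\}$. We put $\sigma_\tau x(t)=x(t/\tau)$, functions on
$(0,1)$ being extended by zero.

A quasi-Banach function space $X$ is \emph{symmetric} if $y\in X$ and
$x^*\le y^*$ imply $x\in X$ and $\|x\|_X\le\|y\|_X$. Dilations are bounded in such
spaces. Throughout, a symmetric space on $(0,1)$ is assumed to satisfy
$\|\chi_{(0,1)}\|_X=1$, to contain some $L_r$ with $r<\infty$, and to be
$\rho$-convex for some $\rho>0$, that is,
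$$
\Big\|\Big(\sum|x_k|^\rho\Big)^{1/\rho}\Big\|_X\le
C\Big(\sum\|x_k\|_X^\rho\Big)^{1/\rho}.
$$
For Banach spaces the last condition holds with $\rho=1$.

A symmetric sequence space $E$ is a quasi-Banach space in which the unit vectors
$e_k$ form a normalized $1$-symmetric basis. The function $\varphi$ is
nondecreasing and $\varphi(2n)\le C\varphi(n)$. All sequences $a=(a_k)$ below are
finitely supported.

An \emph{Orlicz function} is here an increasing bijection $M$ of $[0,\infty)$
such that $M(1)=1$ and, for some $0<\alpha\le\beta<\infty$,
\begin{equation}\label{indices}
cu^\beta M(t)\le M(ut)\le Cu^\alpha M(t),\qquad 0<u\le1,\ t>0.
\end{equation}
Thus we assume the $\Delta_2$-condition, but not convexity. The spaces $l_M$ and
$L_M$ carry the Luxemburg quasi-norms. We call $M$ \emph{$\alpha$-convex}
(respectively, \emph{$\beta$-concave}) if the right (respectively, left)
inequality in \eqref{indices} holds for $0<u,t\le1$. These are the usual notions
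taken up to equivalence on $[0,1]$; see \cite[Section~2]{ASZ}. They have to be
understood in this way, since $l_M$ determines $M$ only up to such equivalence.

Recall that $X$ satisfies a lower $q$-estimate if
$\|\sum x_k\|_X^q\ge c\sum\|x_k\|_X^q$ for disjointly supported $x_k$. Put
$$
\mu(\tau)=\lim_{\delta\to0}\ \inf\{\|\sigma_\tau x\|_X:\ \|x\|_X=1,\
\operatorname{supp}x\subset(0,\delta)\}.
$$
We call $X$ \emph{regular} if, for some $q<\infty$, it satisfies a lower
$q$-estimate and
\begin{equation}\label{regular}
\sum_{i=1}^\infty\big(\mu(2^i)\mu(2^{-i})\big)^{q/2}=\infty.
\end{equation}
The series diverges whenever $\mu(\tau)\ge c\tau^{1/p}$ for all $\tau>0$. For
$L_{p,r}$, $r<\infty$, we have $\mu(\tau)=\tau^{1/p}$, and we may take
$q=\max\{p,r\}$. Every $L_\Phi$ satisfies a lower estimate by \eqref{indices}.
Suppose that $\Phi(ut)/\Phi(t)\to u^p$ as $t\to\infty$. Then
$\int\Phi(\tau^{-1/p}\sigma_\tau|x|)\to1$ when $\int\Phi(|x|)=1$ and the measure
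of the support of $x$ tends to $0$. Hence such an $L_\Phi$ is regular.

\subsection{Reduction to disjoint copies}
Let $Z$ be the symmetric quasi-Banach space on $(0,\infty)$ given by
$$
\|x\|_Z=\|x^*\chi_{(0,1)}\|_X+\|x^*\chi_{[1,\infty)}\|_2.
$$
We write $\bigoplus x_k$ for a sum of disjointly supported copies of functions
$x_k$, and put $a\otimes f=\bigoplus_ka_kf$. We use the following case of a
theorem of Johnson and Schechtman \cite[Theorem~1]{JS}, which holds for every
quasi-normed symmetric space containing some $L_r$, $r<\infty$.

\begin{lem}\label{js}
If $f_k$ are independent copies of a symmetrically distributed $f\in X$, then
$\|\sum_ka_kf_k\|_X\sim\|a\otimes f\|_Z$.
\end{lem}

Thus $f\in\G$ if and only if $\|a\otimes f\|_Z\sim\|a\|_E$. Since dilations are
bounded in $Z$, the relations $f\in\G$ and $g\approx f$ imply $g\in\G$. Taking
$a=e_1+\dots+e_n$, we obtain
\begin{equation}\label{flat}
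\|\sigma_nf^*\|_Z\sim\varphi(n),\qquad f\in\G.
\end{equation}
The left-hand side is at least $f^*(1/n)$. Therefore
\begin{equation}\label{upper}
f^*\le C\m,\qquad f\in\G.
\end{equation}

\subsection{A counting lemma}

\begin{lem}\label{count}
Let $C_1>0$ and let $c_i\ge0$, $i\in\mathbb Z$, satisfy
$\sum_{i\ge1}\sqrt{c_ic_{-i}}=\infty$. Let $J$ be a block of $L$ consecutive
integers, where $L$ is sufficiently large. Then there are no positive numbers
$u_j,w_j$ such that every $j\in J$ satisfies at least one of the inequalities
$$
\sum_{l\in J}u_l\le C_1u_j,\qquad \sum_{l\in J}c_{l-j}w_l\le C_1w_j.
$$
\end{lem}

\begin{proof}
Choose $N$ with $\sum_{i=1}^N\sqrt{c_ic_{-i}}>C_1$, and let $L\ge2(N+2C_1)$.
Suppose that such numbers exist. The first inequality holds for at most $C_1$
indices. Let $J'$ be the set of the remaining ones. For $1\le i\le N$, it
contains at least $L-i-2C_1\ge L/2$ pairs $\{j,j+i\}$. By the
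arithmetic-geometric mean inequality,
$$
C_1L\ge\sum_{j,l\in J'}c_{l-j}\frac{w_l}{w_j}
\ge\sum_{i=1}^N\frac L2\cdot2\sqrt{c_ic_{-i}}>C_1L,
$$
a contradiction.
\end{proof}

\section{When do independent copies of $\m$ span $E$?}\label{canonical}

Regularity is not assumed in this section.

\begin{prop}\label{suff}
Let $M$ be $\alpha$-convex and $\beta$-concave, where $\beta<2$. Suppose that
$t^{-1/\alpha}\in X$ and $\|t^{-1/\alpha}\chi_{(0,\delta)}\|_X\to0$ as
$\delta\to0$. Then $f\in\G(X,l_M)$ if and only if $f^*\sim1/M^{-1}$ near $0$.
\end{prop}

\begin{proof}
Let $g=1/M^{-1}$ on $(0,1)$. Put $h(t)=t^{-1/\alpha}$ for $t\le1$ and
$h(t)=t^{-1/\beta}$ for $t\ge1$; then $h\in Z$. Let $\|a\|_{l_M}=1$, that is,
$\sum M(|a_k|)=1$. The function
$$
n_{a\otimes g}(\tau)=\sum_kM\big(\min\{1,|a_k|/\tau\}\big)
$$
equals $1$ at $\tau=1$. It is at most $C\tau^{-\alpha}$ for $\tau\ge1$ and at most
$C\tau^{-\beta}$ for $\tau\le1$. Hence
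\begin{equation}\label{envelope}
\chi_{(0,1)}\le(a\otimes g)^*\le Ch.
\end{equation}
So $g\in\G$, and the ``if'' part follows.

Now let $f\in\G$ and $z_n=\sigma_nf^*/\varphi(n)$. By \eqref{flat}, \eqref{upper}
and \eqref{envelope}, we have $\|z_n\|_Z\ge c$ and $z_n\le Ch$. If
$z_n(\delta)\le\delta$, then
$$
z_n\le Ch\chi_{(0,\delta)}+\min\{\delta,Ch\}.
$$
The right-hand side tends to $0$ in $Z$ as $\delta\to0$. Consequently, there is
$\delta>0$ such that $f^*(\delta/n)>\delta\varphi(n)$ for all $n$. This gives
$f^*\ge cg$ near $0$. The reverse estimate is \eqref{upper}.
\end{proof}

The averaging in the next proof is a variant of the Lindenstrauss--Tzafriri
method of finding $l_p$ in Orlicz sequence spaces \cite[Theorem~4.a.9]{LT}.

\begin{prop}\label{nec}
Let $0<p=p(X)<2$ and $\sup_{R>0}\|\min\{t^{-1/p},R\}\|_X=\infty$. If
$\m\in\G(X,E)$, then condition {\rm (i)} of Theorem~\ref{main} holds.
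\end{prop}

\begin{proof}
Put $m_j=\varphi(2^j)$. The $L_2$-part of \eqref{flat} gives
$$
S_j:=\sum_{i=0}^j2^{-i}m_i^2\le C2^{-j}m_j^2.
$$
Thus $S_j\sim2^{-j}m_j^2$ and $S_{j-1}\le(1-1/C)S_j$. It follows that
$m_{j+i}\ge c2^{i/\beta}m_j$ for some $\beta<2$ and all $i,j\ge0$.

We claim that $\sup_jm_{j+N}/m_j<2^{N/p}$ for some $N$. Otherwise, for each $N$
choose $j$ with $m_{j+N}\ge2^{N/p-1}m_j$. By \eqref{flat}, the functions
$x_l(t)=\m(2^{-l}t)/m_l$, $0<t\le1$, form a bounded set in $X$. By
$\rho$-convexity, so do the nonincreasing functions
$$
g_N=\Big(\prod_{l=j}^{j+N-1}x_l\Big)^{1/N}\le
\Big(\frac1N\sum_{l=j}^{j+N-1}x_l^\rho\Big)^{1/\rho}.
$$
For a fixed $i\ge0$,
$$
g_N(2^{-i})^N=\prod_{l=j}^{j+N-1}\frac{m_{l+i}}{m_l}
=\prod_{l=0}^{i-1}\frac{m_{j+N+l}}{m_{j+l}}\ge\big(C^{-i}2^{N/p-1}\big)^i,
$$
so $\liminf_Ng_N(2^{-i})\ge2^{i/p}$. Hence, for every $R$, we have
$g_N\ge2^{-1-1/p}\min\{t^{-1/p},R\}$ once $N$ is large. This contradicts the
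hypothesis and proves the claim.

The claim yields $m_{j+i}\le C2^{i/\alpha}m_j$ for some $\alpha>p$. Altogether,
$$
cu^{-1/\beta}\le\frac{\m(ut)}{\m(t)}\le Cu^{-1/\alpha},\qquad 0<u,t\le1.
$$
Define $M$ on $(0,1]$ by $1/M^{-1}(t)=1+\int_t^1\m(u)\,du/u$, and let
$M(t)=t^\alpha$ for $t\ge1$. Then $1/M^{-1}\sim\m$, and $M$ is $\alpha$-convex and
$\beta$-concave. Since $L_r\subset X$ for $p<r<\alpha$, Proposition~\ref{suff}
applies and gives $\m\in\G(X,l_M)$. Therefore $E=l_M$.
\end{proof}

\section{When is the distribution unique?}\label{unique}

We test $f$ against the function
$$
\psi(t)=\sup_{\|a\|_E\le1}\|a\otimes\chi_{(0,t)}\|_Z,\qquad0<t\le1.
$$
It is an analogue of the fundamental function of the tensor multiplicator space
studied in \cite{A97}. Clearly, $f^*\psi$ is bounded near $0$ for every
$f\in\G$. We first show that $f$ can be enlarged inside $\G$ unless
\begin{equation}\label{saturated}
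\liminf_{t\to0}f^*(t)\psi(t)>0.
\end{equation}

\begin{prop}\label{enlarge}
Let $X$ be any symmetric space. If $f\in\G$ does not satisfy \eqref{saturated},
then there is a continuum of pairwise incomparable $g\in\G$ such that
$f\preceq g$ and $g\not\preceq f$.
\end{prop}

\begin{proof}
There is a sequence tending to $0$ along which $f^*\psi\to0$, and hence also
$\psi\to0$. Moreover, $\psi(kt)\le\|\sigma_k\|_{Z\to Z}\psi(t)$. Starting with
$t_0=b_0=1$, we can therefore choose $t_k>0$ inductively so that
$$
kt_k<t_{k-1},\qquad b_k\psi(kt_k)\le2^{-k},\qquad
\text{where }\ b_k=k\max\{f^*(t_k),b_{k-1}\}.
$$
For $A\subset\mathbb N$, let
$f_A=\max\{f^*,\ \sup_{k\in A}b_k\chi_{(0,kt_k)}\}$. We have
$\|a\otimes b_k\chi_{(0,kt_k)}\|_Z\le2^{-k}\|a\|_E$. Summing by means of the
Aoki--Rolewicz theorem, we get
$$
\|a\otimes f\|_Z\le\|a\otimes f_A\|_Z\le C\|a\|_E.
$$
Thus $f_A\in\G$.

Let $C\ge1$ be arbitrary. If $k\in A\setminus B$ and $k>C$, then
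$f_A(Ct_k)\ge b_k$ and $f_B(t_k)\le b_k/k$. So $f_A\not\preceq f_B$ whenever
$A\setminus B$ is infinite. Note that $f_\emptyset=f^*$. It remains to let $A$ run
through a continuum of infinite sets with pairwise finite intersections.
\end{proof}

\begin{prop}\label{key}
Let $X$ be regular. If $f\in\G$ satisfies \eqref{saturated}, then $f^*\sim\m$
near $0$.
\end{prop}

\begin{proof}
Put $y_j=f^*(2^{-j})$ and $m_j=\varphi(2^j)$. In view of \eqref{upper}, it
suffices to exclude the equality $\liminf_jy_j/m_j=0$. Suppose that it holds.

Fix a large integer $L$. Choose $\delta\in(0,2^{-L})$ so that
\begin{equation}\label{delta}
\|\sigma_{2^i}x\|_X\ge\tfrac12\mu(2^i)\|x\|_X
\qquad\text{if }\ |i|\le L,\ \operatorname{supp}x\subset(0,\delta).
\end{equation}
Let $\eta>0$ be small, depending on $\delta$. Since $y_j$ is nondecreasing and
$m_{j+1}\le Cm_j$, there are arbitrarily remote blocks $J$ of $L$ consecutive
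integers such that $y_l\le\eta m_j$ for all $j,l\in J$. Fix a sufficiently remote
one. Below, only the constant $C_\delta$ depends on these choices.

Let $j\in J$. By \eqref{saturated}, there is $a$ with $\|a\|_E\le1$ such that
$x=(a\otimes\chi_{(0,2^{-j})})^*$ satisfies $y_j\|x\|_Z\ge c$. On the interval
$(2^{-l-1},2^{-l})$ we have $f^*\ge y_l$, and $a\otimes\chi_{(2^{-l-1},2^{-l})}$
is equimeasurable with $\sigma_{2^{j-l-1}}x$. Hence
\begin{equation}\label{copies}
\Big\|\bigoplus_{l\in J}y_l\sigma_{2^{j-l}}x\Big\|_Z
\le\|\sigma_2\|_{Z\to Z}\|a\otimes f\|_Z\le C.
\end{equation}

Next, $x(\delta)$ is the $n$-th largest of the numbers $|a_k|$, where
$n=\lfloor2^j\delta\rfloor+1$. So $x(\delta)\le1/\varphi(n)\le C_\delta/m_j$, with
$C_\delta$ depending only on $\delta$ and $E$. Thus
$y_lx(\delta)\le C_\delta\eta$ for all $l\in J$. Put $x'=x\chi_{(0,\delta)}$ and
$x''=x\chi_{[1,\infty)}$. We have
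$$
c\le y_j\|x\|_Z\le C\big(y_j\|x'\|_X+C_\delta\eta\big)+y_j\|x''\|_2.
$$
If $\eta$ is small enough, then $C_\delta\eta\le1$ and one of the following cases
occurs.

\emph{Case 1: $y_j\|x''\|_2\ge c$.} The function
$z=\bigoplus_{l\in J}y_l\sigma_{2^{j-l}}x''$ is bounded by $1$. By \eqref{copies},
$\|z\|_2\le1+\|z\|_Z\le C$. Therefore
$$
\sum_{l\in J}2^{-l}y_l^2\le C_12^{-j}y_j^2.
$$

\emph{Case 2: $y_j\|x'\|_X\ge c$.} The support of
$\bigoplus_{l\in J}y_l\sigma_{2^{j-l}}x'$ has measure at most $2^L\delta\le1$, so
its quasi-norms in $Z$ and $X$ agree. From \eqref{copies}, \eqref{delta} and the
lower $q$-estimate we obtain
$$
\sum_{l\in J}\mu(2^{j-l})^qy_l^q\le C_1y_j^q.
$$

The constant $C_1$ does not depend on $L$. In view of \eqref{regular}, this
contradicts Lemma~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition~\ref{suff} gives (i)$\Rightarrow$(ii). The implications
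(ii)$\Rightarrow$(iv)$\Rightarrow$(v) are trivial, and (iii)$\Rightarrow$(v)
follows from \eqref{upper}.

By Propositions~\ref{enlarge} and~\ref{key}, every maximal element $f$ of $\G$
satisfies $f^*\sim\m$ near $0$. Since $\G$ is invariant under $\approx$, this
proves (v)$\Rightarrow$(iii) and (iv)$\Rightarrow$(ii). If (v) fails, then so
does (iii). By Proposition~\ref{key}, no element of $\G$ then satisfies
\eqref{saturated}, and Proposition~\ref{enlarge} gives the last assertion of the
theorem.

Suppose that the truncations $\min\{t^{-1/p},R\}$ are bounded in $X$. Then the
disjoint series $\sum_{k\ge0}t^{-1/p}\chi_{(2^{-k-1},2^{-k}]}$ has bounded partial
sums. By the lower estimate, it cannot have infinitely many disjoint blocks with
quasi-norms bounded away from $0$. So it converges in $X$. Thus $t^{-1/p}\in X$
and $\|t^{-1/p}\chi_{(0,\delta)}\|_X\to0$.

Consequently, if $t^{-1/p}\notin X$, then Proposition~\ref{nec} applies and gives
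(iii)$\Rightarrow$(i). If $t^{-1/p}\in X$, then Proposition~\ref{suff} applies to
$M(t)=t^p$, so $E=l_p$ satisfies (ii) but not (i).
\end{proof}

\section{When is the distribution unique in an Orlicz space?}
\label{orlicz section}

In this section $X=L_\Phi$ and $E=l_M$. We begin with a known description of $\G$;
cf.\ \cite{A22,A24}. If $x^*(1)\le1$, then $\int_0^\infty\theta(x^*)$ differs from
$\int_0^1\Phi(x^*)+\int_1^\infty(x^*)^2$ by at most $1$. Hence
$Z=L_\theta(0,\infty)$ with equivalent quasi-norms. By Lemma~\ref{js},
independent copies of a nonzero symmetrically distributed $f\in L_\Phi$ span the
Orlicz sequence space generated by $M_f(t)=\int_0^1\theta(t|f|)$. So $f\in\G$ if
and only if $M_f\sim M$ on $(0,1]$.

The function $\theta$ satisfies \eqref{indices}, say with exponents
$\alpha,\beta$. In particular, $\theta(x)\sim\int_0^x\theta(y)\,dy/y$. If
$n_f(2)>0$, Fubini's theorem gives
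\begin{equation}\label{Mf}
M_f(t)\sim\int_0^\infty\theta(t\tau)n_f(\tau)\frac{d\tau}\tau
\sim\int_1^\infty\theta(t\tau)n_f(\tau)\frac{d\tau}\tau.
\end{equation}
The function $\nu$ is nonincreasing, $\nu\le1$, and
\begin{equation}\label{nu}
cu^{-\beta}\nu(\tau)\le\nu(u\tau)\le Cu^{-\alpha}\nu(\tau),\qquad u,\tau\ge1.
\end{equation}

\begin{lem}\label{nu lemma}
If $f\in\G$, then $n_f\le C\nu$ on $[1,\infty)$. If $f$ also satisfies
\eqref{saturated}, then $n_f\sim\nu$ on $[1,\infty)$ and condition {\rm (a)} of
Theorem~\ref{orlicz} holds.
\end{lem}

\begin{proof}
The first assertion follows from $\theta(t\tau)n_f(\tau)\le M_f(t)\le CM(t)$.
Applying it to a multiple of $f$ and using \eqref{nu}, we see that $\nu>0$. If
$\|a\|_{l_M}\le1$, then
$$
\int_0^\infty\theta\big(\tau|a\otimes\chi_{(0,\nu(\tau))}|\big)
=\sum_k\theta(\tau|a_k|)\nu(\tau)\le\sum_kM(|a_k|)\le1.
$$
Thus $\psi(\nu(\tau))\le C/\tau$. By \eqref{saturated}, for large $\tau$ we have
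$f^*(\nu(\tau))>c\tau$, that is, $n_f(c\tau)>\nu(\tau)$. Now \eqref{nu} gives
$n_f\sim\nu$, and \eqref{Mf} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{orlicz}]
Assume (a) and (b). By (a) and \eqref{Mf}, every $f$ with $n_f\sim\nu$ on
$[1,\infty)$ belongs to $\G$, and such functions exist. Conversely, let $f\in\G$.
In view of \eqref{nu}, we may multiply $f$ by a constant and assume that
$n_f(2)>0$. Then
$$
n_f\le C_0\nu,\qquad
\int_1^\infty\theta(t\tau)n_f(\tau)\frac{d\tau}\tau\ge c_0M(t),\quad 0<t\le1.
$$
By (b), there is $R$ such that for each $b\ge1$ some $t$ satisfies
$I_{[b,Rb]^c}(t)\le c_0/(2C_0)$. For this $t$,
$$
\frac{c_0}2M(t)\le\int_b^{Rb}\theta(t\tau)n_f(\tau)\frac{d\tau}\tau
\le C_R\,\theta(tb)n_f(b).
$$
Hence $n_f(b)\ge c\nu(b)$. So $n_f\sim\nu$, and the distribution is unique.

Now assume that the distribution is unique. By Proposition~\ref{enlarge} and
Lemma~\ref{nu lemma}, condition (a) holds and $n_f\sim\nu$ for every $f\in\G$.
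Suppose that (b) fails. Passing to subintervals, we find $\eps>0$ and intervals
$B_k=[b_k,kb_k]$ with $b_k\ge k$ such that $I_{B_k^c}\ge\eps$ on $(0,1]$.

For $t\in[\delta,1]$ we have $I_{B_k}(t)\le I_{B_k}(1)/M(\delta)$, which tends to
$0$ as $k\to\infty$. Also, (a) gives
$M(t)\ge ct^2\int_1^{1/t}\tau\nu(\tau)\,d\tau$, whence
$$
\limsup_{t\to0}I_{B_k}(t)\le
C\,\frac{\int_{B_k}\tau\nu(\tau)\,d\tau}{\int_1^\infty\tau\nu(\tau)\,d\tau}.
$$
The last quotient is zero if its denominator is infinite, and tends to $0$ as
$k\to\infty$ otherwise. We can therefore choose inductively disjoint intervals
$B_{k_j}$, $k_1<k_2<\cdots$, and numbers $1=\delta_0>\delta_1>\cdots$ such that
$$
I_{B_{k_j}}(t)\le2^{-j-1}\eps\qquad\text{for }t\notin(\delta_j,\delta_{j-1}).
$$
Let $B=\bigcup_jB_{k_j}$. Each $t$ lies in at most one interval
$(\delta_j,\delta_{j-1})$. For this $j$, or for any $j$ if there is none,
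$$
I_{B^c}(t)=I_{B_{k_j}^c}(t)-\sum_{i\ne j}I_{B_{k_i}}(t)\ge\eps/2.
$$

Replace $\nu$ by the constant $\nu(kb_k)$ on each selected interval $B_k$. The
resulting function is nonincreasing, so it coincides a.e.\ on $[1,\infty)$ with
$n_g$ for some $g$. By \eqref{Mf}, (a) and the last estimate, $g\in\G$. But
$n_g(b_k)\le Ck^{-\alpha}\nu(b_k)$ for the selected $k>1$. This contradicts
$n_g\sim\nu$.
\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{sharp section}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
The space $L_\Phi$ satisfies a lower estimate, and $p(L_\Phi)=p$. Condition
\eqref{regular} was used only in Proposition~\ref{key}, so it suffices to prove
that proposition for $L_\Phi$.

Let $f\in\G$ satisfy \eqref{saturated}. Then $E=l_M$ with $M=M_f/M_f(1)$. By
Lemma~\ref{nu lemma}, $n_f\sim\nu$ and (a) holds. Since $\nu(\tau)\le M(1/\tau)$,
we only have to show that $\nu_j:=\nu(2^j)\ge cM(2^{-j})$.

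If this fails, then for all $L$ and $\eta>0$ there is a block $J$ of $L$
consecutive integers on which $\nu_j\le\eta M(2^{-j})$. For $j\in J$, choose
$t\in(0,1]$ with $M(t)\le2\theta(2^jt)\nu_j$. By (a) and \eqref{nu},
$$
\sum_{l\in J}\theta(2^lt)\nu_l\le C\theta(2^jt)\nu_j.
$$
If $2^{-L}\le2^jt\le2^L$, then $\nu_j\ge c_LM(2^{-j})$, which is impossible for
small $\eta$. In the cases $2^jt<2^{-L}$ and $2^jt>2^L$ we get, respectively,
$$
\sum_{l\in J}4^l\nu_l\le C_14^j\nu_j
\qquad\text{and}\qquad
\sum_{l\in J}\frac{2^{pl}\nu_l}{1+|l-j|}\le C_12^{pj}\nu_j.
$$
The second inequality uses \eqref{loggamma}. As $C_1$ is independent of $L$, this
contradicts Lemma~\ref{count}.
\end{proof}

For part (2) we work in logarithmic coordinates. The function $\Phi(e^v)e^{-pv}$
will have peaks of height $e^{3^n}$ at points $v_n$, and $n_f(e^s)$ will behave
like $e^{-ps+W(s)}$. The next lemma ensures that every value of $W$ can be
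recovered from $M_f$ up to a bounded error.

\begin{lem}\label{construction}
Let $\kappa>0$. There are integers $0=v_0<v_1<\cdots$ with
$\sum_{n\ge1}e^{3^n}/v_n<\infty$ and a function $W$ on $[0,\infty)$ such that
\begin{equation}\label{modulus}
|W(s)-W(s')|\le\kappa\log(1+|s-s'|)
\end{equation}
and the functions
$$
\ell_n(u)=3^n+W(u+v_n),\quad S(u)=\sum_{n\ge0}e^{\ell_n(u)},\quad
\omega(s)=\min_{j:\,v_j\le s}\frac{S(s-v_j)}{e^{\ell_j(s-v_j)}}-1
$$
have the following properties:
\begin{enumerate}[{\rm (A)}]
\item $S$ is finite on $[0,\infty)$, and $e^{W(u)}=o(S(u))$ as $u\to\infty$;
\item $\omega(s)$ is bounded for large $s$;
\item for each $\eps>0$, every sufficiently long interval in $[0,\infty)$
contains a point where $\omega<\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be a large integer. For $k,n\ge1$, put
$$
P_k=2^{N32^k},\qquad d_n=\sum_{k=1}^n4^{-k}P_k,\qquad v_n=d_1+\dots+d_n.
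$$
Then $4^{-n}P_n\le d_n\le v_n\le2\cdot4^{-n}P_n$, and so
$\sum e^{3^n}/v_n<\infty$. Define
$$
W(s)=\sum_{k\ge1}\Big(8^k\sin\frac{2\pi s}{P_k}+16^k\big(e^{-s/P_k}-1\big)\Big).
$$
Over a distance $y$, the $k$-th term changes by at most
$$
8\cdot16^k\min\{1,y/P_k\}\le8\cdot16^k\,\frac{\log(1+y)}{\log P_k}.
$$
This gives \eqref{modulus} if $N$ is large enough.

\emph{Step 1: the differences $\ell_n-\ell_{n-1}$.} We have
$\ell_n(u)-\ell_{n-1}(u)=D_n(u+v_{n-1})$, where
$$
D_n(s)=2\cdot3^{n-1}+W(s+d_n)-W(s).
$$
Put $A_{n,k}=2\cdot8^k\sin(\pi d_n/P_k)$ and $H_n=16^n(1-e^{-d_n/P_n})\sim4^n$.
For $k\le n$ we have $d_n\equiv d_k\pmod{P_k}$. Therefore
$$
|\sin(\pi d_n/P_k)|\sim4^{-k},\qquad|A_{n,k}|\sim2^k,\qquad k\le n.
$$
Since $\sum_{k\ge2}16^kP_{k-1}/P_k<\infty$, the terms of $W$ with $k>n$ contribute
$O(1)$ to $D_n$. The exponential terms with $k<n$ make a negative contribution,
which is $O(1)$ if $s\ge P_n/2$. Thus, uniformly in $n$ and $s\ge P_n/2$,
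\begin{equation}\label{Dn}
D_n(s)=2\cdot3^{n-1}+\sum_{k=1}^nA_{n,k}\cos\frac{\pi(2s+d_n)}{P_k}
-H_ne^{-s/P_n}+O(1).
\end{equation}
With ``$\le$'' in place of ``$=$'', this holds for all $s\ge0$.

Replacing $s$ by $s-d_n$ changes the $k$-th summand in \eqref{Dn} by
$O(2^k4^{-k})$, and the exponential term by at most $H_nd_n/P_n=O(1)$. Hence
\begin{equation}\label{second}
|D_n(s)-D_n(s-d_n)|\le C,\qquad s\ge P_n.
\end{equation}

Let $k<n$ and let $J\subset[P_n,\infty)$ be an interval of length $P_k$. On $J$,
the $k$-th cosine in \eqref{Dn} is orthogonal to the constants and to the
preceding cosines. The later summands and the exponential term have total
oscillation $O(1)$ on $J$. So the mean value over $J$ of the product of $D_n$ and
the $k$-th cosine is $A_{n,k}/2+O(1)$. It follows that
\begin{equation}\label{osc}
\max_J|D_n|\ge c2^k-C.
\end{equation}

\emph{Step 2: two terms dominate $S$.} The sum in \eqref{Dn} is $O(2^n)$.
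Comparing $2^j$, $3^j$ and $4^j$, we obtain
\begin{align*}
\ell_j(u)-\ell_{j-1}(u)&\ge j-C\qquad\text{if }u\ge P_{j+1}/2,\\
\ell_j(u)-\ell_{j-1}(u)&\le C-j\qquad\text{if }0\le u\le2P_j.
\end{align*}
The second estimate shows that $S$ is finite. For $u\in[P_n/2,2P_{n+1}]$, the
first estimate applies to all $j<n$ and the second to all $j>n$. Therefore
\begin{equation}\label{two}
\sum_{i\ne n-1,n}e^{\ell_i(u)}\le
Cne^{-n}\big(e^{\ell_{n-1}(u)}+e^{\ell_n(u)}\big),
\qquad u\in[P_n/2,2P_{n+1}].
\end{equation}
Since $\ell_0=1+W$, this proves (A).

\emph{Step 3: the estimate of $\omega$.} Let $s\in[P_n,2P_{n+1}]$. Then
\eqref{two} applies to both $s-v_{n-1}$ and $s-v_n$. If $D_n(s)\le0$, take $j=n-1$
and $u=s-v_j$; then $\ell_n(u)-\ell_{n-1}(u)=D_n(s)$. If $D_n(s)>0$, take $j=n$ and
$u=s-v_j$; then, by \eqref{second},
$\ell_n(u)-\ell_{n-1}(u)=D_n(s-d_n)\ge D_n(s)-C$. In both cases
$$
\omega(s)\le C\big(e^{-|D_n(s)|}+ne^{-n}\big).
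$$
This proves (B).

Given $\eps>0$, fix a large $k$. Every sufficiently remote interval of length
$P_k$ lies in some $[P_n,2P_{n+1}]$ with $n$ as large as we please. By
\eqref{osc}, it contains a point where $\omega<\eps$. Every sufficiently long
interval in $[0,\infty)$ contains such a remote interval, and (C) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Apply Lemma~\ref{construction} with $\kappa=(\gamma-1)/2$ and set
$$
K(v)=\sum_{n\ge0}e^{3^n}(1+|v-v_n|)^{-\gamma},\qquad v\in\mathbb R.
$$
The series converges, and $K(v')\le(1+|v-v'|)^\gamma K(v)$. Hence, with a
normalizing constant $c$,
$$
\Phi(t)=c\int_0^tx^{p-1}K(\log x)\,dx\sim t^pK(\log t)
$$
is an Orlicz function satisfying \eqref{loggamma}. Since $\int_0^\infty K=\infty$,
we have $t^{-1/p}\notin L_\Phi$. Using \eqref{modulus}, choose $f$ with
$$
n_f(e^s)=c\int_s^\infty e^{-py+W(y)}\,dy\sim e^{-ps+W(s)},\qquad s\ge0.
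$$

As $p<2$, the inequality $\theta(e^v)\le Ce^{pv}K(v)$ holds for all real $v$.
Together with \eqref{modulus}, it gives
\begin{equation}\label{kernel}
\theta(e^{s-u})n_f(e^s)\le
Ce^{-pu}\sum_{i\ge0}\frac{e^{\ell_i(u)}}{(1+|s-u-v_i|)^{1+\kappa}},
\qquad s,u\ge0.
\end{equation}
For $s\in(u+v_i,u+v_i+1)$, the left-hand side is at least
$ce^{-pu}e^{\ell_i(u)}$. Integrating in $s$ and using \eqref{Mf} and (A), we find
that $f\in L_\Phi$ and that $M=M_f/M_f(1)$ satisfies
\begin{equation}\label{MS}
M(e^{-u})\sim e^{-pu}S(u),\qquad u\ge0.
\end{equation}
By construction, $f\in\G(L_\Phi,l_M)$.

We verify the conditions of Theorem~\ref{orlicz}. Given $s$, let $j$ attain the
minimum in the definition of $\omega(s)$, and let $u=s-v_j$. For large $s$, (B)
and \eqref{MS} give
$$
\nu(e^s)\le\frac{M(e^{-u})}{\theta(e^{v_j})}
\le C\,\frac{e^{-pu}e^{\ell_j(u)}}{e^{pv_j}e^{3^j}}=Ce^{-ps+W(s)}.
$$
By Lemma~\ref{nu lemma}, $\nu\sim n_f$ on $[1,\infty)$. So (a) holds. Further,
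\eqref{kernel} and \eqref{MS} show that, for $s\ge T\ge1$,
$$
I_{[e^{s-T},e^{s+T}]^c}(e^{-u})\le C\big(\omega(s)+T^{-\kappa}\big).
$$
Fix $T$ and $\eps$. By (C), every sufficiently long interval in $[0,\infty)$
contains an interval $[s-T,s+T]$ with $\omega(s)<\eps$. This proves (b). Hence the
distribution is unique.

By (A) and \eqref{MS}, $n_f(\tau)=o(M(1/\tau))$ as $\tau\to\infty$. Since
$M(1/\tau)$ is the distribution function of $1/M^{-1}$ for $\tau\ge1$,
Theorem~\ref{orlicz} shows that $\m\notin\G$. Also,
$S(u)\ge e^{W(u)}\ge c(1+u)^{-\kappa}$. Thus $M(t)\ge ct^p\log^{-\kappa}(e/t)$ on
$(0,1]$, and $M$ is not $(p+\eps)$-convex for any $\eps>0$.

Finally, if $p>1$, then $\Phi(t)/t$ and $M(t)/t$ are equivalent to increasing
functions. So $\Phi$ and $M$ may be replaced by equivalent convex functions.
\end{proof}

\end{document}
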